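\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\Var{\mathrm{Var}}
\def\qed{\hfill $\Box$ \bigskip}

\begin{document}
\title{Eldan's Skorokhod Embedding via Monotone Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Eldan's theorem that a stochastic flow of Gaussian tilts embeds any centered measure $\mu$ of finite variance into Brownian motion, at a non-randomized stopping time with expectation $\Var[\mu]$. The delicate feature of the flow is that it starts at a singular point of its defining equation. We observe that flows started at regular points are ordered path by path. The ordering produces one non-negative local martingale, whose maximal inequality yields existence, uniqueness and adaptedness at the singular point all at once.
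\end{abstract}

\section{Introduction}

Let $W_t$ be a standard Wiener process and let $\mu$ be a centered probability measure with finite variance. The \emph{Skorokhod embedding problem} \cite{S} asks for an integrable stopping time $T$ at which $W_T$ is distributed as $\mu$. Many solutions are known, among them those of Root, of Az\'ema and Yor, and of Bass; see the survey \cite{Ob}.

This note concerns the solution of Eldan \cite{E}, which is well suited to log-concave measures and underlies the central limit theorems of \cite{EMZ}. One multiplies $\mu$ by a random factor $e^{c_t x - b_t x^2/2}$ and normalizes. The parameters $(b_t,c_t)$ start at the origin and follow a stochastic differential equation which keeps the center of mass at $W_t$. The stopping time $T_\mu$ is the time at which the solution ceases to exist. Our purpose is to give a simpler proof that this is an embedding, for the same stopping time and under the same hypotheses.

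We fix a Borel probability measure $\mu$ on $\RR$ with
\begin{equation} \label{moments}
\int x \, \mu(dx) = 0, \qquad 0 < \Var[\mu] < \infty
\end{equation}
(for $\mu = \delta_0$ one takes $T_\mu = 0$). The equation, numbered \eqref{sde}, is recalled in the next section. The following is \cite[Theorem 1.1]{E}, together with the assertion that $T_\mu$ is well defined.

\begin{theorem} \label{mainthm}
Under \eqref{moments}, the system \eqref{sde} has a pathwise unique solution starting at the origin. Its lifetime $T_\mu$ has the following properties: \\
(i) For every $t$, the event $\{T_\mu \leq t\}$ belongs to the $\sigma$-algebra $\mathcal{F}^W_t$ generated by $\{W_s\}_{s \leq t}$. \\
(ii) $W_{T_\mu} \sim \mu$. \\
(iii) $\EE[T_\mu] = \Var[\mu]$.
\end{theorem}

The coefficients of the system are smooth for $b>0$, but without exponential moments they need not even be defined at the points $(0,c)$, $c \neq 0$. The proof in \cite{E} derives an equation for the density at each point and integrates it by a stochastic Fubini theorem. It handles the singular start in an appendix, by passing to an ordinary differential equation through an implicit function and recovering \eqref{sde} by a second It\^o calculation. (The Lipschitz condition used there is checked for $b>0$, while the initial value is $b=0$.) Another route is offered by the Bayesian description of the tilts as posterior laws of $X \sim \mu$ given the observation $sX + B_s$; see \cite{EM, KP, EKV} and, for the related F\"ollmer martingale, \cite{BBBL}. After a time change this gives a weak solution satisfying (ii) and (iii). However, the Wiener process is then built from the solution, so that (i) and uniqueness require a further argument.

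Our proof works directly with the given Wiener process. It needs no stochastic Fubini theorem, implicit function, time change or passage from weak to strong solutions. It consists of one application of It\^o's formula, a one-line inequality between variances, and a monotone limit.

Several of the ingredients are known. The scheme of Lemma \ref{lemmart} is Eldan's; we shorten its proof by using the backward heat equation, as is customary in filtering theory \cite[Section 2]{EKV}. The inequality of Lemma \ref{lemvar} is due to Ekstr\"om and Vaicenavicius \cite[Proposition 3.6]{EV}, who obtain it from implicit differentiation and a fourth moment inequality. It is applied to optimal stopping in \cite[Section 5]{EKV}, where, following \cite{JT}, different diffusions are realized as time changes of a single Brownian motion. Increasing limits of regularized stopping times are used for a different embedding in \cite{DGPR}. What we add is the comparison estimate of Lemma \ref{lemcomp} and its use to dispose of the singular point.

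Section 2 sets up the system and treats regular starting points. Section 3 contains the comparison estimate and the proof of Theorem \ref{mainthm}. The appendix, on which the proof does not depend, shows that a continuity requirement in the definition of a solution is automatically met.

The process $W$ is a Wiener process with respect to a filtration $\mathcal{F}_t$ satisfying the usual conditions, and $\mathcal{F}_t^W$ is understood to contain the null sets. Relations between random variables hold almost surely. When a process is defined on a random interval $[0,T)$, the time $T$ is an increasing limit of stopping times $\rho_k < T$, and equations and local martingale properties refer to the process stopped at each $\rho_k$.

\section{Construction of the embedding}

The idea of this section is that the average of any function against the tilted measure is a local martingale along the flow. The function $x$ identifies the center of mass, the function $x^2$ shows that the measure collapses to a point in finite time, and bounded functions identify the law of that point.

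Let $H = (0,\infty) \times \RR$. For $z = (b,c) \in H \cup \{0\}$ put
$$
V(z) = \int e^{cx - bx^2/2} \mu(dx), \qquad \mu_z(dx) = V(z)^{-1} e^{cx - bx^2/2} \mu(dx),
$$
and let $a(z)$ and $A(z) > 0$ be the mean and the variance of $\mu_z$. On $H$ we may differentiate under the integral sign, so these functions are smooth there, with $\partial_c V = aV$ and $\partial_c a = A$. Eldan's system for $z_t = (b_t,c_t)$ is
\begin{equation} \label{sde}
db_t = A_t^{-2} dt, \qquad dc_t = A_t^{-1} dW_t + a_t A_t^{-2} dt, \qquad \mbox{where } a_t = a(z_t), ~ A_t = A(z_t).
\end{equation}

\begin{definition} \label{defsol}
A \emph{solution} with \emph{lifetime} $T>0$ is a continuous adapted process $(z_t)_{0 \leq t < T}$ in $H \cup \{0\}$, with $z_0$ deterministic, such that $a_t$ and $A_t$ are continuous, \eqref{sde} holds, and on the event $\{T < \infty\}$ the path has no limit in $H$ as $t \uparrow T$. It is \emph{centered} if $a(z_0) = 0$.
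\end{definition}

The condition at $T$ says that the solution cannot be prolonged. Since $b_t$ is strictly increasing, $z_t \in H$ for $t>0$. Thus the continuity of $a_t$ and $A_t$, which is also used in \cite{E}, is in question only at the origin; see the appendix.

Besides It\^o's calculus, we rely on three textbook facts \cite{IW, RY}.
\begin{itemize}
\item[(A)] An equation with smooth coefficients on $\RR^2$ has a unique solution up to its explosion time, and this solution is adapted to $\mathcal{F}^W_t$. In the coordinates $(\log b, c)$, this provides a solution of \eqref{sde} from every $z_0 \in H$, whose lifetime is an $\mathcal{F}^W_t$-stopping time.
\item[(B)] A non-negative continuous local martingale $M$ on $[0,T)$, with $M_0$ constant, has a finite limit $M_T$ as $t \uparrow T$, and remains a local martingale if it is kept constant afterwards. One has $\EE[M_T] \leq M_0$, with equality if $M$ is bounded, and $\PP(\sup_t M_t > \delta) \leq M_0/\delta$ for $\delta>0$.
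\item[(C)] (Wald's identity) If $T$ is an integrable stopping time then $\EE[W_T^2] = \EE[T]$.
\end{itemize}

\begin{lemma} \label{lemmart}
For a centered solution, $a_t = W_t$ on $[0,T)$, the lifetime satisfies $\EE[T] \leq A_0$, and $A_t \to 0$ as $t \uparrow T$. With the convention $A_t = 0$ for $t \geq T$, the process $A_t + (t \wedge T)$ is a continuous local martingale. If moreover $z_0 \in H$, then $W_T \sim \mu_{z_0}$.
\end{lemma}
\emph{Proof:}
Let $f$ be continuous and of at most quadratic growth, and set $u(z) = \int f \, d\mu_z$. The operator $\partial_b + \frac12 \partial_c^2$ annihilates $e^{cx - bx^2/2}$, hence also $V$ and $uV$. Therefore, on $H$,
$$
0 = V^{-1} \left( \partial_b + \tfrac12 \partial_c^2 \right)(uV) = \partial_b u + a \, \partial_c u + \tfrac12 \partial_c^2 u.
$$
By It\^o's formula the drift of $u(z_t)$ is $A_t^{-2}$ times the right hand side, so
\begin{equation} \label{ito}
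du(z_t) = \partial_c u(z_t) \, A_t^{-1} dW_t, \qquad 0 < t < T.
\end{equation}
For $f(x) = x$ this reads $da_t = dW_t$, whence $a_t = W_t$. For $f(x) = x^2$ it says that $A_t + W_t^2$ is a local martingale, and then so is $A_t + t$. (If $z_0 = 0$, argue from a time $s>0$ and let $s \to 0$, using continuity and stopping $A_t + t$ at a high level.)

By (B), $A_t + t$ has a finite limit as $t \uparrow T$. Hence $T < \infty$ and $A_t$ has a limit. Where this limit is positive, the coefficients of \eqref{sde} are bounded on $[0,T)$, so $z_t$ converges in $H$, which is excluded. Thus $A_t \to 0$, and (B) gives $\EE[T] \leq A_0$.

Finally, let $z_0 \in H$ and $0 \leq f \leq 1$. As $t \uparrow T$, the mean of $\mu_{z_t}$ tends to $W_T$ and its variance to $0$, so the bounded local martingale $u(z_t)$ tends to $f(W_T)$. By (B), $\EE[f(W_T)] = \int f \, d\mu_{z_0}$.
\qed

\section{Starting at the origin}

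All centered solutions have the same center of mass, namely $W_t$. This allows us to compare them by means of the following inequality.

\begin{lemma} \label{lemvar}
Let $z = (b,c)$ and $z' = (b',c')$ belong to $H \cup \{0\}$. If $a(z) = a(z')$ and $b < b'$, then $A(z') \leq A(z)$.
\end{lemma}
\emph{Proof:}
We have $\mu_{z'} = e^h \mu_z$ with $h(x) = -\frac12 (b'-b) x^2 + (c'-c)x + \mathrm{const}$. Since the means agree,
$$
0 \leq \int h \, (e^h - 1) \, d\mu_z = \int h \, d\mu_{z'} - \int h \, d\mu_z = \tfrac12 (b'-b) \bigl( A(z) - A(z') \bigr).
$$
\qed

\begin{lemma} \label{lemcomp}
Let $z_t$ and $z_t'$ be centered solutions with $b_0 < b_0'$. Then $T' \leq T$, $A_t' \leq A_t$ for all $t \geq 0$, and
\begin{equation} \label{maximal}
\PP \Bigl( \sup_{t \geq 0} \, (A_t - A_t') > \delta \Bigr) \leq \frac{A_0 - A_0'}{\delta}, \qquad \delta > 0.
\end{equation}
\end{lemma}
\emph{Proof:}
On $[0, T \wedge T')$ we have $a_t = W_t = a_t'$. As long as $b_t < b_t'$, Lemma \ref{lemvar} gives $A_t' \leq A_t$, and so
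$$
\frac{d}{dt} (b_t' - b_t) = (A_t')^{-2} - A_t^{-2} \geq 0.
$$
The gap therefore never closes, and $A_t' \leq A_t$ on all of $[0,T \wedge T')$. The lifetimes are the first zeros of the continuous processes $A_t$ and $A_t'$, so $T' \leq T$ and $A_t' \leq A_t$ for every $t$. By Lemma \ref{lemmart},
$$
(A_t - A_t') + (t \wedge T - t \wedge T')
$$
is a local martingale. Both brackets are non-negative, and \eqref{maximal} follows from (B).
\qed

Next, we approach the origin through centered points of $H$.

\begin{lemma} \label{lemapprox}
There are points $p_n = (1/n, \gamma_n) \to 0$ such that $a(p_n) = 0$, $A(p_n) \to \Var[\mu]$, and $\mu_{p_n} \to \mu$ weakly.
\end{lemma}
\emph{Proof:}
Since $\mu$ charges both open half-lines, the convex function $V(1/n, \cdot)$ tends to infinity in both directions. Let $\gamma_n$ be its minimizer. Then $a(p_n) = 0$ and $V(p_n) \leq V(1/n,0) \leq 1$. For fixed $c \neq 0$, monotone convergence and Jensen's inequality give $V(1/n,c) \uparrow \int e^{cx} \mu(dx) \in (1,\infty]$. By convexity, this forces $\gamma_n \to 0$.

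The density of $\mu_{p_n}$ with respect to $\mu$ is thus at least $e^{\gamma_n x - x^2/(2n)}$, which tends to $1$. By Fatou's lemma, $\liminf \int f \, d\mu_{p_n} \geq \int f \, d\mu$ for every Borel $f \geq 0$. Indicators of open sets give the weak convergence, and $f(x) = x^2$ gives $\liminf A(p_n) \geq \Var[\mu]$. On the other hand, $A(p_n) \leq \Var[\mu]$ by Lemma \ref{lemvar}.
\qed

\noindent \emph{Proof of Theorem \ref{mainthm}:}
Let $z_t^n$ be the solution starting at $p_n$, with variance $A_t^n$ and lifetime $T_n$. By Lemma \ref{lemcomp}, these increase with $n$:
$$
T_n \uparrow T, \qquad A_t^n \uparrow \bar A_t.
$$

\emph{The time $T$ satisfies (i)--(iii).} We have $\{T \leq t\} = \bigcap_n \{T_n \leq t\} \in \mathcal{F}_t^W$. Since $\EE[T_n] \leq A(p_n) \to \Var[\mu]$, the time $T$ is integrable. Hence $W_{T_n} \to W_T$, and as $W_{T_n} \sim \mu_{p_n}$ we obtain $W_T \sim \mu$. Wald's identity gives $\EE[T] = \Var[\mu]$.

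\medskip
\emph{It is the lifetime of a solution starting at the origin.} Apply \eqref{maximal} to $z^m$ and $z^n$ and let $m \to \infty$, to get
$$
\PP \Bigl( \sup_{t \geq 0} \, (\bar A_t - A_t^n) > \delta \Bigr) \leq \frac{\Var[\mu] - A(p_n)}{\delta} \longrightarrow 0.
$$
The supremum decreases with $n$, so $A^n \to \bar A$ uniformly, almost surely. Thus $\bar A$ is finite and continuous, starts at $\Var[\mu]$, and is positive exactly on $[0,T)$. For $t < T$ define $z_t = (b_t,c_t)$ by
\begin{equation} \label{explicit}
b_t = \int_0^t \bar A_s^{-2} ds, \qquad c_t = \int_0^t \bar A_s^{-1} dW_s + \int_0^t W_s \bar A_s^{-2} ds.
\end{equation}
The process $z_t^n - p_n$ is given by the same formulas with $A^n$ in place of $\bar A$. Fix $m$ and a stopping time $\rho < T_m$. On $[0,\rho]$ we have $1/A^n \leq 1/A^m$ for $n \geq m$, so dominated convergence for ordinary and stochastic integrals shows that $z^n \to z$ uniformly on $[0,\rho]$, in probability. Such intervals exhaust $[0,T)$. For $t>0$ the point $z_t$ lies in $H$, where $a$ and $A$ are continuous, so the identities $a(z_t^n) = W_t$ and $A(z_t^n) = A_t^n$ pass to the limit:
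$$
a(z_t) = W_t, \qquad A(z_t) = \bar A_t, \qquad 0 < t < T.
$$
These hold at $t=0$ as well, and they turn \eqref{explicit} into \eqref{sde}. Since $A(z_t) \to 0$ as $t \uparrow T$, the path has no limit in $H$. So $z_t$ is a solution with lifetime $T$.

\medskip
\emph{There is no other solution.} Let $\tilde z_t$ be any solution starting at the origin. Applying \eqref{maximal} to $\tilde z$ and $z^n$ shows that $A^n \to \tilde A$ uniformly in probability. Hence $\tilde A = \bar A$, and in particular $\tilde T = T$. Since also $\tilde a_t = W_t$, the process $\tilde z_t$ is given by \eqref{explicit}.
\qed

\begin{remark}
The proof shows that $T_\mu = \sup \{ t : A_t > 0 \}$, which is the second description of the stopping time given in \cite{E}.
\end{remark}

\section{Appendix}

Here we check that uniqueness persists if the continuity of $a_t$ and $A_t$ is dropped from Definition \ref{defsol}. Let $z_t$ start at the origin and satisfy the remaining requirements. We claim that $a_t \to 0$ and $A_t \to \Var[\mu]$ as $t \to 0$.

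Formula \eqref{ito} still holds, so $a_t - W_t$ is constant on $(0,T)$ and $a_t$ is bounded near $0$. We may therefore define
$$
L_t = \int_0^t a_s A_s^{-1} dW_s + \frac12 \int_0^t a_s^2 A_s^{-2} ds, \qquad Z_t(x) = \exp \left( c_t x - \tfrac12 b_t x^2 - L_t \right).
$$
Stop all processes at some $\rho_k < T$. For each $x$, the process $Z_t(x)$ is the stochastic exponential of $\int_0^t (x - a_s) A_s^{-1} dW_s$, hence a supermartingale. Let $f$ be one of $1, x^+, x^-, x^2$. By Tonelli's theorem, $S_t^f = \int f Z_t \, d\mu$ is a non-negative supermartingale. It is continuous for $t>0$, so it has a limit $S^f_{0+}$ as $t \to 0$, and $\EE[S^f_{0+}] \leq \int f \, d\mu$. But $Z_t(x) \to 1$ for every $x$, so Fatou's lemma gives $S^f_{0+} \geq \int f \, d\mu$. Equality must hold, and on the event $\{\rho_k > 0\}$ we conclude that $\int f \, d\mu_{z_t} = S_t^f / S_t^1 \to \int f \, d\mu$. Letting $k \to \infty$ proves the claim.

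\end{document}
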